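# The logarithm in Robin–Robin loose coupling: first-order convergence, sharp energy asymptotics, and a graded parameter

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burman, Durst, Fernández and Guzmán proved that the non-iterative Robin–Robin scheme with time step $\tau$ has error $O(\tau\sqrt{\log(1/\tau)})$. When the interface meets a Dirichlet boundary, the logarithm has so far been removed only under a compatibility condition on the flux, or by adding a surface differential operator to the scheme. We prove that the unmodified scheme has error $O(\tau)$ in $L^\infty(L^2)$ on Lipschitz geometries, with no compatibility condition. For piecewise smooth fluxes the same holds in $L^2(H^\theta)$ for every $\theta<1$. In the energy norm we characterize exactly when the error is $O(\tau)$, show that the logarithm cannot be removed in general, and compute its coefficient in two dimensions. Finally, a Robin parameter graded towards the boundary gives $O(\tau)$ in the full energy norm. Except for the explicit coefficient, the results also cover Stokes–elasticity interaction.

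## 1. Setting and results

### 1.1 The problem and the scheme

Let $\Omega,\Omega_f,\Omega_s\subset\mathbb R^d$, $d\ge2$, be bounded Lipschitz domains. We assume that $\Omega$ is the disjoint union of $\Omega_f$, $\Omega_s$ and the interface $\Sigma=\Omega\cap\partial\Omega_f=\Omega\cap\partial\Omega_s$. For $i=f,s$, we assume that $\Sigma$ has Lipschitz relative boundary $\partial\Sigma$ in $\partial\Omega_i$, and that $\Gamma_i=\partial\Omega_i\setminus\Sigma$ has positive measure. Let $\mathbf n$ be the outward normal of $\Omega_f$, and put $\rho=\operatorname{dist}(\cdot,\partial\Omega)$.

We treat the following models.

* **Scalar models**, as in [1]: $V_i=\{v\in H^1(\Omega_i):v|_{\Gamma_i}=0\}$ and $a_i(v,z)=\nu_i\int_{\Omega_i}\nabla v\cdot\nabla z$. Here $k=1$ (parabolic/parabolic) or $k=2$ (parabolic/hyperbolic).
* **Fluid–structure model (FSI)**: $k=2$, the fields are vector valued, and $V_f$ contains only divergence-free fields. The form $a_f$ is the viscous form with symmetric gradients, and $a_s$ is the form of isotropic linear elasticity. In this model we assume that $\partial\Omega_f$ is connected.

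Write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2$ product and norm on either subdomain, possibly weighted by a constant density. Write $\langle\cdot,\cdot\rangle$ for the pairing on $\Sigma$. The space $V_i$ carries the norm $|v|_i=a_i(v,v)^{1/2}$.

The exact solution, with interface flux or traction $\ell$, satisfies for all $v\in V_f$ and $z\in V_s$
$$
\begin{aligned}
(u_t,v)+a_f(u,v)-\langle \ell,v\rangle&=(f_f,v),&\qquad q&=\partial_t^{k-1}w,\\
(q_t,z)+a_s(w,z)+\langle \ell,z\rangle&=(f_s,z),& u&=q\ \text{ on }\Sigma .
\end{aligned}
$$
All Bochner spaces are over $(0,T)$. Throughout we assume $f_i\in C([0,T];L^2)$, $w(0)\in V_s$, and
$$
u\in H^1(V_f)\cap H^2(L^2),\qquad q\in H^1(V_s)\cap H^2(L^2),\qquad \ell\in H^1(L^2(\Sigma)). \tag{1}
$$

Let $\tau=T/N\le 1/2$, $t_n=n\tau$ and $\delta x^n=(x^n-x^{n-1})/\tau$. Put $\bar x^n=x^n$ if $k=1$, and $\bar x^n=(x^n+x^{n-1})/2$ if $k=2$. For a function of time, $x^n=x(t_n)$. The scheme of [1], started from the exact values at $t=0$, is
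$$
\begin{aligned}
(\delta q_\tau^n,z)+a_s(\bar w_\tau^n,z)+\langle\alpha(\bar q_\tau^n-u_\tau^{n-1})+\lambda^{n-1},z\rangle&=(\bar f_s^n,z),\qquad \bar q_\tau^n=\delta^{k-1}w_\tau^n,\\
(\delta u_\tau^n,v)+a_f(u_\tau^n,v)-\langle\lambda^n,v\rangle&=(f_f^n,v),\\
\alpha(u_\tau^n-\bar q_\tau^n)+\lambda^n-\lambda^{n-1}&=0\quad\text{on }\Sigma .
\end{aligned}\tag{2}
$$
The Robin parameter $\alpha>0$ is a fixed constant, except in Theorem 4.

The error is $e=(U,Q,W,\Lambda)=(u-u_\tau,\,q-q_\tau,\,w-w_\tau,\,\ell-\lambda)$. We use the norms $\|g\|_{(\beta)}^2=\int_\Sigma\beta|g|^2$ and $\|x\|_{L^p_\tau(Z)}^p=\tau\sum_{n=1}^N\|x^n\|_Z^p$, with the maximum when $p=\infty$. Define
$$
|e^n|^2=\|U^n\|^2+\|Q^n\|^2+(k-1)|W^n|_s^2+\tau\|U^n\|_{(\alpha)}^2+\tau\|\Lambda^n\|_{(1/\alpha)}^2,
$$
$$
\begin{aligned}
|\!|\!|e|\!|\!|^2=\max_{0\le n\le N}|e^n|^2&+\tau\sum_{n=1}^N\Big(|U^n|_f^2+(2-k)|W^n|_s^2+\|\bar Q^n-U^{n-1}\|_{(\alpha)}^2\Big)\\
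&+\sum_{n=1}^N\Big(\|U^n-U^{n-1}\|^2+(2-k)\|Q^n-Q^{n-1}\|^2\Big).
\end{aligned}
$$
This *energy norm* is equivalent to the error measure of [1], apart from a term there that involves only the exact solution. Its gradient part is
$$
G_\tau=\|U\|_{L^2_\tau(V_f)}+\|W\|_{L^{p_k}_\tau(V_s)},\qquad p_1=2,\quad p_2=\infty .
$$
Constants are independent of $\tau$. They may depend on $T$, the geometry, the fixed parameters and the exact solution.

### 1.2 Best previous results

The main theorem of [1] is $|\!|\!|e|\!|\!|\le C\tau\sqrt{1+\log(1/\tau)}$ for the scalar models. It assumes a Lipschitz extension $\tilde{\mathbf n}$ of the normal and the existence of a suitable cut-off function. Its regularity assumptions include $u_t\in L^2(H^2)\cap L^2(W^{1,\infty})$ and $u_{tt}\in L^2(H^1)$. For FSI, the temporal rate $\tau^{1/2}$ of [2] was improved to the same logarithmic rate in [3].

The logarithm has been removed in the following situations.

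* The geometry is special [1], or the interface ends on a Neumann boundary [4].
* The flux is compatible with the Dirichlet condition. Guo and Richter [5, §2.3] observe that control of $\ell_t$ in $H^{1/2}_{00}(\Sigma)$ gives $O(\tau)$. They stress that this is a strong requirement, which smoothness does not imply. The first-order estimate of He, Wick, Yue and Zheng [6], for a related scheme, assumes that the time derivative of the Robin datum extends to a function in $V_s$. This is a condition of the same kind.
* The scheme is changed. Guo and Richter [5] add a Laplace–Beltrami term to the coupling and prove $O(\tau)$, assuming $u|_\Sigma\in W^{2,\infty}(H_0^{3/2}(\Sigma))$.

For (2) with an incompatible flux, I know of no earlier $O(\tau)$ bound in $L^2$, and of no lower bound containing the logarithm.

### 1.3 New results

**Theorem 1 (first order without compatibility).** *In each model there is $\sigma_*\in[0,\frac12)$, depending only on the domains and the forms $a_i$, with the following property. If*
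$$
\ell\in H^2(H^\sigma(\Sigma))\quad\text{for some }\sigma\in(\sigma_*,\tfrac12), \tag{3}
$$
*then*
$$
\max_n\big(\|U^n\|+\|Q^n\|+\|W^n\|\big)+\|U\|_{L^2_\tau(H^{2\sigma}(\Omega_f))}+\|W\|_{L^{p_k}_\tau(H^{2\sigma}(\Omega_s))}\le C\tau .
$$

Since $\sigma<\frac12$, condition (3) imposes no boundary condition on $\ell$. A flux that is smooth in time and piecewise smooth in space satisfies it for every $\sigma<\frac12$. Neither the normal extension nor the cut-off function of [1] is needed.

**Theorem 2 (the energy norm).** *Assume (3), in any of the models.*

*(a) $|\!|\!|e|\!|\!|=O(\tau)$ as $\tau\to0$ if and only if*
$$
\ell_t\in L^2(H^{1/2}_{00}(\Sigma))\quad(k=1),\qquad\qquad \sup_{t}\|\ell(t)-\ell(0)\|_{H^{1/2}_{00}(\Sigma)}<\infty\quad(k=2).
$$

*(b) Suppose that, for some $t_*\in(0,T]$, the function $|\ell(t_*)-\ell(0)|$ is bounded below by a positive constant near some point of $\partial\Sigma$. Then there is $c>0$ such that $G_\tau\ge c\,\tau\sqrt{\log(1/\tau)}$ for all small $\tau$.*

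**Theorem 3 (the coefficient of the logarithm).** *Consider a scalar model with $d=2$ and $\ell\in H^2(H^1(\Sigma))$. Suppose that $\Sigma$ is an arc and that, near each endpoint $P$, the domain $\Omega_i$ is a sector of opening $\omega_{i,P}$. Put $R_{i,P}=\omega_{i,P}/\nu_i$, and define $m_P(t)$ by*
$$
R_{f,P}\,m_P+R_{s,P}\,\partial_t^{k-1}m_P=\ell_t(P,t),\qquad m_P(0)=0\ \text{ if }k=2. \tag{4}
$$
*Then*
$$
\|U\|_{L^2_\tau(V_f)}=\frac\tau\alpha\Big(\log\frac1\tau\,\sum_PR_{f,P}\int_0^Tm_P^2\,dt\Big)^{1/2}+O(\tau).
$$
*The same formula holds for $\|W\|_{L^2_\tau(V_s)}$, with $R_{s,P}$ in place of $R_{f,P}$. If $k=2$, then moreover, uniformly in $n$,*
$$
|W^n|_s=\frac\tau\alpha\Big(\log\frac1\tau\,\sum_PR_{s,P}\,m_P(t_n)^2\Big)^{1/2}+O(\tau).
$$

**Theorem 4 (graded Robin parameter).** *Fix $\alpha_0>0$, and use in (2) the parameter*
$$
\alpha(x)=\frac{\alpha_0}{\rho(x)+\tau}.
$$
*Then $|\!|\!|e|\!|\!|\le C\tau$ under either of the following conditions.*

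*(A) The model is scalar, and $\rho\ell_t$ is the trace of some $L\in L^2(V_f)\cap H^1(L^2(\Omega_f))$.*

*(B) The model is arbitrary, $\ell\in H^2(L^2(\Sigma))$, and $\rho\ell_t\in L^2(H^{1/2}_{00}(\Sigma))$.*

The hypotheses of [1] imply (A): take $L=\nu_f\rho\,\nabla u_t\cdot\tilde{\mathbf n}$. So changing one coefficient removes the logarithm from the full estimate of [1], with no additional hypothesis. The last condition in (B) holds whenever $\ell_t\in L^2(H^{1/2}(\Sigma))$.

**Scope.** As in [1], the analysis is semi-discrete in time. Condition (3) uses one more time derivative of the flux than [1]. For $k=2$, the constant in Theorem 1 may grow exponentially with $T$.

**Method.** We identify the error, up to $O(\tau)$ in the energy norm, with the extension into the subdomains of the solution of an evolution equation on $\Sigma$. The energy identity and the lifting of interface residuals in Section 2 come from [1]. Our interface evolution is related in spirit to the dynamic Ritz projection of [7]. Transmission coefficients that scale like the inverse distance to a corner were used for iterative Schwarz methods in [8].

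## 2. Stability and consistency

In this section $\alpha\in L^\infty(\Sigma)$ may depend on $\tau$, provided that, uniformly in $\tau$,
$$
\alpha\ge c>0,\qquad \|v\|_{(\alpha)}\le C|v|_f\quad(v\in V_f). \tag{5}
$$
Put $\varepsilon=\tau/\alpha$, and let $L^2_\alpha$ be $L^2(\Sigma)$ with the norm $\|\cdot\|_{(\alpha)}$.

Let $X=(U,Q,W,\Lambda)$ be any sequence in $V_f\times V_s\times V_s\times L^2(\Sigma)$, with $Q=W$ if $k=1$. Its residual $\mathcal R(X)$ has the components
$$
\begin{aligned}
\mathcal R_1^n(v)&=(\delta U^n,v)+a_f(U^n,v)-\langle\Lambda^n,v\rangle,\\
\mathcal R_2^n(z)&=(\delta Q^n,z)+a_s(\bar W^n,z)+\langle\Lambda^n+\tau\alpha\,\delta U^n,z\rangle,\\
\mathcal R_3^n&=\bar Q^n-\delta^{k-1}W^n,\\
\mathcal R_4^n&=(U^n-\bar Q^n)|_\Sigma+\varepsilon\,\delta\Lambda^n .
\end{aligned}
$$
By the last equation of (2), the numerical solution has residual $((f_f,\cdot),(\bar f_s,\cdot),0,0)$.

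Consider representations
$$
\mathcal R_1=(f,\cdot)+a_f(g,\cdot),\qquad \mathcal R_2=(h,\cdot)+\langle\alpha b,\cdot\rangle,\qquad\mathcal R_4=y|_\Sigma+r,
$$
where $y^n\in V_f$ and $y^0=0$. Let $\|\mathcal R\|_*$ be the infimum, over all such representations, of
$$
\begin{aligned}
S={}&\|f\|_{L^1_\tau(L^2)}+\|g\|_{L^2_\tau(V_f)}+\|h\|_{L^1_\tau(L^2)}+\|b\|_{L^2_\tau(L^2_\alpha)}+\|\mathcal R_3\|_{L^1_\tau(V_s)}\\
&+\|y\|_{L^2_\tau(V_f)}+\|\delta y\|_{L^1_\tau(L^2)}+\tau^{-1/2}\|r\|_{L^1_\tau(L^2_\alpha)} .
\end{aligned}
$$
The quantity $\|\cdot\|_*$ is subadditive.

**Lemma 5.** $|\!|\!|X|\!|\!|\le C\big(|X^0|+\|\mathcal R(X)\|_*\big)$.

*Proof.* Fix a representation, and suppose first that $y=0$. Test $\mathcal R_1^n$ with $U^n$ and $\mathcal R_2^n$ with $\bar Q^n$. Put $A=U^n-U^{n-1}$ and $B=(\Lambda^n-\Lambda^{n-1})/\alpha$, so that $\bar Q^n=U^n+B-r^n$ on $\Sigma$. The interface terms are
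$$
\begin{aligned}
&-\langle\Lambda^n,U^n\rangle+\langle\Lambda^n+\alpha A,\bar Q^n\rangle\\
&\qquad=\langle\Lambda^n,B\rangle+\langle\alpha A,U^n\rangle+\langle\alpha A,B\rangle-\langle\Lambda^n+\alpha A,r^n\rangle\\
&\qquad=\tfrac\tau2\,\delta\big(\|\Lambda^n\|^2_{(1/\alpha)}+\|U^n\|^2_{(\alpha)}\big)+\tfrac12\|A+B\|_{(\alpha)}^2-\langle\Lambda^n+\alpha A,r^n\rangle .
\end{aligned}
$$
Since $A+B=\bar Q^n-U^{n-1}+r^n$, we obtain
$$
\begin{aligned}
&\tfrac12|X^n|^2-\tfrac12|X^{n-1}|^2+\tau|U^n|_f^2+\tfrac12\|U^n-U^{n-1}\|^2\\
&\qquad+(2-k)\big(\tau|W^n|_s^2+\tfrac12\|Q^n-Q^{n-1}\|^2\big)+\tfrac\tau2\|\bar Q^n-U^{n-1}+r^n\|_{(\alpha)}^2\\
&=\tau\big[(f^n,U^n)+a_f(g^n,U^n)+(h^n,\bar Q^n)-a_s(\bar W^n,\mathcal R^n_3)+\langle\alpha b^n,\bar Q^n\rangle+\langle\Lambda^n+\alpha A,r^n\rangle\big].
\end{aligned}
$$

Every partial sum of the right side is at most $CS|\!|\!|X|\!|\!|$. For the first four terms this is Hölder's inequality, as $\mathcal R_3=0$ when $k=1$. For the fifth, write $\bar Q^n=(\bar Q^n-U^{n-1})+U^{n-1}$, and use (5) together with $\tau\|U^0\|_{(\alpha)}^2\le|X^0|^2$. For the sixth, use $\|\Lambda^n+\alpha A\|_{(1/\alpha)}\le3\tau^{-1/2}|\!|\!|X|\!|\!|$.

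Also $\tau\sum_n\|r^n\|_{(\alpha)}^2\le S^2$. Hence $|\!|\!|X|\!|\!|^2\le C(|X^0|^2+S^2+S|\!|\!|X|\!|\!|)$, which gives $|\!|\!|X|\!|\!|\le C(|X^0|+S)$.

For general $y$, apply this to $X-(y,0,0,0)$. Its residual has a representation with no $y$-term, in which $f,g,b$ become $f-\delta y$, $g-y$, $b-\tau\delta y$. By (5), its size is at most $CS$. Finally, $|\!|\!|(y,0,0,0)|\!|\!|\le CS$. ∎

Write $[g]^n=\tau^{-1}\int_{t_{n-1}}^{t_n}g\,dt$, so that $\delta g=[g_t]$. In any spatial norm,
$$
\|[g]\|_{L^p_\tau}\le\|g\|_{L^p},\qquad \|[g]-g\|_{L^p_\tau}+\|[g]-\bar g\|_{L^p_\tau}\le2\tau\|g_t\|_{L^p}. \tag{6}
$$

Call a $\tau$-dependent function $j:(0,T)\to L^2(\Sigma)$ **negligible** if $j=y|_\Sigma+r$ with
$$
\|y\|_{L^2(V_f)}+\|y\|_{W^{1,1}(L^2(\Omega_f))}\le C\tau,\qquad\|r\|_{L^1(L^2_\alpha)}\le C\tau^{3/2}.
$$
In that case
$$
\|(0,0,0,[j])\|_*\le C\tau. \tag{7}
$$
Indeed, use (6) and note that, with $[y]^0:=0$, we have $\|\delta[y]\|_{L^1_\tau(L^2)}\le\|y\|_{L^\infty(L^2)}+2\|y_t\|_{L^1(L^2)}$.

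**Lemma 6.** $\|\mathcal R(e)-(0,0,0,[\varepsilon\ell_t])\|_*\le C\tau$.

*Proof.* Insert the exact solution, averaging the equation on $\Omega_s$ when $k=2$. This gives $g=0$ and
$$
f=[u_t]-u_t,\qquad h=[q_t]-\overline{q_t},\qquad b=\alpha^{-1}(\ell-\bar\ell)+\tau[u_t],\qquad \mathcal R_3=(k-1)(\bar q-[q]).
$$
These terms contribute $O(\tau)$ by (1), (5) and (6). Since $u=q$ on $\Sigma$,
$$
\mathcal R_4=[\varepsilon\ell_t]+\big[\tfrac{k-1}2\tau u_t\big].
$$
The function $\tau u_t|_\Sigma$ is negligible by (1), so (7) applies. ∎

## 3. Interface operators

### 3.1 Results quoted from the literature

Let $Y_\sigma=[L^2(\Sigma),H_0^1(\Sigma)]_\sigma$ for $0\le\sigma\le1$, and let $Y_{-\sigma}=Y_\sigma'$. Denote the norms by $\|\cdot\|_\sigma$.

**(F1)** [9, 10] The space $Y_\sigma$, $0\le\sigma\le 1$, consists of the functions whose extension by zero lies in $H^\sigma(\partial\Omega_i)$. In particular $Y_{1/2}=H^{1/2}_{00}(\Sigma)$, and $Y_\sigma=H^\sigma(\Sigma)$ for $0\le\sigma<\frac12$. Hardy's inequality $\|v/\rho\|_{L^2(\Omega)}\le C\|\nabla v\|_{L^2(\Omega)}$ holds on $H^1_0(\Omega)$.

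**(F2)** On a bounded Lipschitz domain $O$, let $v$ solve the homogeneous Laplace or Lamé equation with Dirichlet datum $g\in H^1(\partial O)$. Then its conormal derivative has $L^2(\partial O)$ norm at most $C\|g\|_{H^1(\partial O)}$, and $\|v\|_{L^2(O)}\le C\|g\|_{L^2(\partial O)}$. This is due to Nečas; see [9, Theorems 4.24–4.25]. The same holds for the Stokes velocity and traction, with pressure of mean zero, if $\partial O$ is connected and $\int_{\partial O}g\cdot\mathbf n=0$ [11, 12].

**(F3)** (Šneĭberg [13]) Suppose an operator is bounded between two Banach couples. Then the set of $\theta\in(0,1)$ for which it is an isomorphism of the complex interpolation spaces of index $\theta$ is open.

### 3.2 Extensions

For $g\in Y_{1/2}$, let $\mathcal P_ig$ be the harmonic or elastic extension to $\Omega_i$ of $g$, extended by zero on $\Gamma_i$.

For the Stokes fluid, set $c=\langle g,\mathbf n\rangle/(d|\Omega_f|)$. Let $\mathcal P_fg$ be $cx$ plus the Stokes extension of the boundary datum $g-cx$, where $g$ is again extended by zero. This field has constant divergence, and it belongs to $V_f$ when $\langle g,\mathbf n\rangle=0$.

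By (F2), density and interpolation,
$$
\|\mathcal P_ig\|_{H^{2\sigma}(\Omega_i)}\le C\|g\|_\sigma\qquad(0\le\sigma\le\tfrac12). \tag{8}
$$
We also have
$$
\int_\Sigma|g|^2/\rho\le C\|g\|_{1/2}^2 . \tag{9}
$$
To prove (9), glue $\mathcal P_fg$ and $\mathcal P_sg$ to obtain $v\in H_0^1(\Omega)$. By Hardy's inequality, $|v|^2/(\rho+\kappa)$ has $W^{1,1}(\Omega_f)$ norm at most $C\|\nabla v\|_{L^2(\Omega)}^2$, uniformly in $\kappa>0$. Apply the $W^{1,1}$ trace theorem and let $\kappa\to0$.

Define $\langle D_ig,g'\rangle=a_i(\mathcal P_ig,\mathcal P_ig')$. The operator $D_i:Y_{1/2}\to Y_{-1/2}$ is symmetric and coercive. Moreover, $D_ig$ is the conormal derivative or traction of $\mathcal P_ig$ on $\Sigma$. For Stokes this holds because the pressure has mean zero and $\operatorname{div}\mathcal P_fg'$ is constant.

By (F2), $D_i:Y_1\to Y_0$ is bounded. Symmetry and interpolation then give
$$
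D_i:Y_\sigma\to Y_{\sigma-1}\ \text{ boundedly for }0\le\sigma\le1. \tag{10}
$$

### 3.3 Neumann-to-Dirichlet maps

For $m\in Y_0$, define $E_im\in V_i$ by $a_i(E_im,v)=\langle m,v\rangle$ for all $v\in V_i$. Put $\mathcal N_im=(E_im)|_\Sigma$, so that $E_i=\mathcal P_i\mathcal N_i$. Then $\mathcal N_i=D_i^{-1}$, except for the Stokes fluid, where
$$
\mathcal N_fm=D_f^{-1}m-\frac{\langle D_f^{-1}m,\mathbf n\rangle}{\langle D_f^{-1}\mathbf n,\mathbf n\rangle}\,D_f^{-1}\mathbf n . \tag{11}
$$
Indeed, the right side $g$ of (11) satisfies $\langle g,\mathbf n\rangle=0$. Also $D_fg-m$ is a multiple of $\mathbf n$, and so annihilates the traces of $V_f$.

Set
$$
\mathcal N=(2-k)\mathcal N_f+\mathcal N_s .
$$
This is a bounded, positive, self-adjoint operator on $Y_0$, with $\langle\mathcal Nm,m\rangle\simeq\|m\|_{-1/2}^2$. By duality $Y_{1/2}=\operatorname{dom}\mathcal N^{-1/2}$. By interpolation, $\|g\|_\sigma\simeq\|\mathcal N^{-\sigma}g\|_0$ for $0\le\sigma\le\frac12$. The spectral theorem therefore gives, for bounded Borel functions $\varphi$,
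$$
\|\varphi(\mathcal N)g\|_{\sigma'}\le C\sup_{0<\mu\le\|\mathcal N\|}\mu^{\sigma-\sigma'}|\varphi(\mu)|\;\|g\|_\sigma\qquad(0\le\sigma'\le\sigma\le\tfrac12). \tag{12}
$$

The next lemma shows that $\mathcal N m$ controls both traces in norms weaker than $H^{1/2}_{00}$. It also defines the number $\sigma_*$ of Theorem 1.

**Lemma 7.** *There is $\sigma_*\in[0,\frac12)$ such that, for $\sigma_*<\sigma\le\frac12$ and $m\in Y_0$,*
$$
\|\mathcal N_fm\|_\sigma+\|\mathcal N_sm\|_\sigma\le C_\sigma\|\mathcal Nm\|_\sigma .
$$

*Proof.* The operator $D=D_f+(2-k)D_s$ satisfies (10), and it is an isomorphism for $\sigma=\frac12$. By (F3) it is an isomorphism for $\sigma$ in some interval $(\sigma_*,\frac12]$.

Let $g=D_f^{-1}m\in Y_{1/2}$. Then
$$
Dg=m+(2-k)D_sD_f^{-1}m=D_s\mathcal Nm .
$$
Hence $\|g\|_\sigma\le C\|D_s\mathcal Nm\|_{\sigma-1}\le C\|\mathcal Nm\|_\sigma$. In the scalar models $\mathcal N_fm=g$. For Stokes, (11) gives $\|\mathcal N_fm\|_\sigma\le C\|g\|_\sigma$. Finally, $\mathcal N_s=\mathcal N-(2-k)\mathcal N_f$. ∎

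## 4. The corrector and the proof of Theorem 1

In Sections 4–6, $\alpha$ is constant, so $\varepsilon\simeq\tau$. For $M\in H^k(Y_0)$ define
$$
\Phi=E_fM,\qquad\Psi=-E_sM,\qquad\Theta=\partial_t^{k-1}\Psi,\qquad X_M^n=(\Phi,\Theta,\Psi,M)(t_n).
$$

**Proposition 8.** *Suppose that $M$, which may depend on $\tau$, satisfies the following conditions.*

*(i) $\|\mathcal N_fM\|_{W^{1,1}(Y_0)}+\|\mathcal N_sM\|_{W^{k,1}(Y_0)}\le C\tau$.*

*(ii) If $k=1$, then $\|M(0)\|_0\le C\tau^{1/2}$. If $k=2$, then $M(0)=0$ and $\|M\|_{H^2(Y_0)}\le C$.*

*(iii) The function $j=\varepsilon\ell_t-\varepsilon M_t-\mathcal N_fM-\partial_t^{k-1}\mathcal N_sM$ is negligible.*

*Then $|\!|\!|e-X_M|\!|\!|\le C\tau$.*

*Proof.* By (i), and by (8) with $\sigma=0$,
$$
\Phi\text{ and }\Theta\text{ are }O(\tau)\text{ in }W^{1,1}(L^2),\text{ and their traces are }O(\tau)\text{ in }W^{1,1}(Y_0). \tag{13}
$$
Together with (ii), this gives $|X_M^0|\le C\tau$.

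By the definition of $E_i$, the residual of $X_M$ has $g=0$ and
$$
f=\delta\Phi,\qquad h=\delta\Theta,\qquad b=\alpha^{-1}(M-\bar M)+\tau\delta\Phi,\qquad\mathcal R_3=(k-1)\big(\overline{\Psi_t}-[\Psi_t]\big).
$$
These terms contribute $O(\tau)$ by (6), (13) and (ii). Here we use that $M=\bar M$ when $k=1$, and that $|\Psi_{tt}|_s\le C\|M_{tt}\|_0$ when $k=2$.

The last component is
$$
\mathcal R_4=[\varepsilon\ell_t]-[j]+(\Phi-[\Phi])-(\bar\Theta-[\Theta]).
$$
The last two terms are $O(\tau^2)$ in $L^1_\tau(Y_0)$, by (6) and (13). The term $[j]$ is covered by (7). Lemma 6 now gives $\|\mathcal R(e-X_M)\|_*\le C\tau$, and Lemma 5 finishes the proof. ∎

**Proof of Theorem 1.** Let $M$ solve
$$
\varepsilon M_t+\mathcal N_fM+\partial_t^{k-1}\mathcal N_sM=\varepsilon\ell_t,\qquad M(0)=0. \tag{14}
$$
For fixed $\varepsilon$, this is a linear differential equation in $Y_\sigma$ with bounded generator, and $M\in H^2(Y_\sigma)$. Condition (iii) holds with $j=0$. We verify (i), (ii) and the bound
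$$
\sup_t\|\xi(t)\|_\sigma\le C\varepsilon,\qquad\text{where }\xi=(\varepsilon+\mathcal N)M . \tag{15}
$$

*Case $k=1$.* Equation (14) reads $\varepsilon M_t+\mathcal NM=\varepsilon\ell_t$. Differentiating, and using $M_t(0)=\ell_t(0)$, we get
$$
M_t(t)=e^{-t\mathcal N/\varepsilon}\ell_t(0)+\int_0^te^{-(t-t')\mathcal N/\varepsilon}\ell_{tt}(t')\,dt' .
$$
By (12), $M_t$ and $M$ are uniformly bounded in $Y_\sigma$. Since $\mathcal NM=\varepsilon(\ell_t-M_t)$, this proves (15).

Choose $\sigma'\in(\sigma_*,\sigma)$, and put $\gamma=\sigma-\sigma'>0$. By (12),
$$
\|\mathcal Ne^{-t\mathcal N/\varepsilon}\|_{Y_\sigma\to Y_{\sigma'}}\le C\min\{1,(\varepsilon/t)^{1+\gamma}\}.
$$
The integral of the right side over $(0,\infty)$ is at most $C\varepsilon$. Therefore $\|\mathcal NM_t\|_{L^1(Y_{\sigma'})}\le C\varepsilon$. Lemma 7 with exponent $\sigma'$, together with $M(0)=0$, gives (i). Condition (ii) is immediate.

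*Case $k=2$.* Now $\mathcal N=\mathcal N_s$, and (14) becomes
$$
\xi_t+\mathcal B\xi=\varepsilon\ell_t,\qquad\xi(0)=0,\qquad\mathcal B=\mathcal N_f(\varepsilon+\mathcal N)^{-1}. \tag{16}
$$
Lemma 7 and (12) give, uniformly in $\varepsilon$,
$$
\|\mathcal Bg\|_\theta\le C\|\mathcal N(\varepsilon+\mathcal N)^{-1}g\|_\theta\le C\|g\|_\theta\qquad\text{for }\theta\in\{\sigma,\tfrac12\}. \tag{17}
$$
Gronwall's inequality proves (15). Equation (16) and its time derivative then give $\|\xi\|_{H^2(Y_\sigma)}\le C\varepsilon$. Since $\mathcal N_fM=\mathcal B\xi$ and $\mathcal N_sM=\mathcal N(\varepsilon+\mathcal N)^{-1}\xi$, condition (i) follows. Condition (ii) follows from $\|(\varepsilon+\mathcal N)^{-1}\|_{Y_0\to Y_0}\le\varepsilon^{-1}$.

*Conclusion.* In both cases Proposition 8 yields
$$
|\!|\!|e-X_M|\!|\!|\le C\tau . \tag{18}
$$
By (8), Lemma 7, (12) and (15),
$$
\|\Phi(t)\|_{H^{2\sigma}(\Omega_f)}+\|\Psi(t)\|_{H^{2\sigma}(\Omega_s)}\le C\|\mathcal NM(t)\|_\sigma\le C\tau .
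$$
Also $\|\Theta(t)\|\le C\tau$ by (13). The energy norm dominates every norm in the theorem, so the triangle inequality and (18) complete the proof. ∎

## 5. Proof of Theorem 2

We keep the function $M$ of (14), and begin with two estimates for $\lambda^n$.

By (12) and (15), $\|M(t)\|_0\le C\varepsilon\sup_{\mu>0}\mu^\sigma/(\varepsilon+\mu)\le C\tau^\sigma$. By (18), $\|\Lambda^n-M^n\|_0\le C\tau^{1/2}$. Hence
$$
\max_n\|\ell(t_n)-\lambda^n\|_0\le C\tau^\sigma . \tag{19}
$$

Next, the scheme gives $\varepsilon\,\delta\lambda^n=\bar q_\tau^n-u_\tau^n$ on $\Sigma$. For $k=1$ this reads
$$
\varepsilon\,\delta\lambda^n=(U^n-W^n)|_\Sigma . \tag{20}
$$
For $k=2$, sum over the time steps and use $w(t_n)-w(0)=\int_0^{t_n}u\,dt$ on $\Sigma$. This gives, on $\Sigma$,
$$
\varepsilon(\lambda^n-\ell(0))=\tau\sum_{m=1}^nU^m-W^n+\tau\sum_{m=1}^n([u]^m-u^m).
$$
The last sum is $O(\tau)$ in $Y_{1/2}$, by (1) and (6). So for both values of $k$,
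$$
\max_n\|\lambda^n-\ell(0)\|_{1/2}\le C(1+G_\tau/\tau). \tag{21}
$$

*Necessity in (a).* Suppose $G_\tau=O(\tau)$. Let $\hat\lambda$ be the piecewise linear interpolant of $\lambda^n-\ell(0)$. By (19), $\hat\lambda\to\ell-\ell(0)$ in $C([0,T];Y_0)$.

If $k=1$, then (20) bounds $\hat\lambda$ in $H^1(Y_{1/2})$. If $k=2$, then (21) bounds $\hat\lambda(t)$ in $Y_{1/2}$, uniformly in $t$. In each case weak compactness gives the stated condition.

*Sufficiency in (a), $k=1$.* By (8), the function $\varepsilon\ell_t$ is negligible, with $y=\varepsilon\mathcal P_f\ell_t$ and $r=0$. Apply (7) and Lemmas 5 and 6.

*Sufficiency in (a), $k=2$.* Integrating (16) gives
$$
\xi(t)=\varepsilon(\ell(t)-\ell(0))-\int_0^t\mathcal B\xi\,dt' .
$$
Since $\mathcal B$ maps $Y_0$ into $Y_{1/2}$, the function $\xi$ is bounded in $Y_{1/2}$. By (17) and Gronwall's inequality, $\sup_t\|\xi(t)\|_{1/2}\le C\varepsilon$. Then (8), Lemma 7 and (12) give
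$$
|\Phi|_f+|\Psi|_s+\tau^{1/2}\|M\|_0\le C\|\xi\|_{1/2}\le C\tau .
$$
The other terms of $|\!|\!|X_M|\!|\!|$ are $O(\tau)$ by (13). Now (18) gives $|\!|\!|e|\!|\!|\le C\tau$.

*Proof of (b).* Let $g=\ell(t_*)-\ell(0)$. Choose $n$ with $|t_n-t_*|\le\tau$, and put $\phi=\lambda^n-\ell(0)$ and $\kappa=\tau^{2\sigma}$. By (19) and (3), $\|g-\phi\|_0^2\le C\kappa$. Using (9) and (21),
$$
\int_\Sigma\frac{|g|^2}{\rho+\kappa}\le2\int_\Sigma\frac{|\phi|^2}\rho+\frac2\kappa\|g-\phi\|_0^2\le C(1+G_\tau/\tau)^2 .
$$
On the other hand, $\rho\le\operatorname{dist}(\cdot,\partial\Sigma)$. Flatten $\partial\Sigma$ by a bi-Lipschitz chart near the given point. The left side is then at least $c\log(1/\kappa)=2c\sigma\log(1/\tau)$ for small $\tau$. This proves (b). ∎

## 6. Proof of Theorem 3

We apply Proposition 8 with an explicit $M$.

*Corner profiles.* Fix an endpoint $P$, and omit it from the notation. Let $(r,\theta_i)$ be polar coordinates in $\Omega_i$ centred at $P$, with $\theta_i=0$ on $\Gamma_i$ and $\theta_i=\omega_i$ on $\Sigma$. Fix a smooth cut-off $\chi(r)$ that equals $1$ near $0$ and is supported where both domains are sectors. Choose the supports for the two endpoints to be disjoint. Put
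$$
\eta=\frac{r\chi}{r+\tau},\qquad\beta=\frac{\chi}{r+\tau}\Big|_\Sigma,\qquad\psi_i=\nu_i^{-1}\theta_i\,\eta\in V_i .
$$
Direct integration gives
$$
\int_0^\infty\eta'^2\,r\,dr\le C,\qquad\int_0^\infty\eta^2\,\frac{dr}r=\log\frac1\tau+O(1),\qquad\|\beta\|_0\le C\tau^{-1/2}.
$$
Consequently
$$
|\psi_i|_i^2=R_i\log(1/\tau)+O(1). \tag{22}
$$

For $v\in V_i$, integration in the angular variable gives
$$
a_i(\psi_i,v)=\iint\Big(\theta_i\eta'\,\partial_rv+\frac{\eta}{r^2}\,\partial_{\theta_i}v\Big)r\,dr\,d\theta_i=\langle\beta,v\rangle+O(|v|_i).
$$
Therefore
$$
|E_i\beta-\psi_i|_i\le C,\qquad \mathcal N_i\beta=R_i\eta+\zeta_i\quad\text{with }\|\zeta_i\|_{1/2}\le C. \tag{23}
$$

*The corrector.* By (4), $m_P\in H^k(0,T)$. Take
$$
M=\varepsilon\sum_Pm_P(t)\beta_P .
$$
Conditions (i) and (ii) of Proposition 8 follow from (23) and the bound on $\|\beta\|_0$.

For (iii), we use (4), (23) and the identity $\eta=\chi-\tau\beta$ on $\Sigma$. They give
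$$
j=\varepsilon g+\varepsilon\sum_P\big(\tau\ell_t(P,\cdot)-\varepsilon m_P'\big)\beta_P,
$$
where
$$
g=\Big(\ell_t-\sum_P\ell_t(P,\cdot)\chi_P\Big)-\sum_P\big(m_P\,\zeta_{f,P}+\partial_t^{k-1}m_P\,\zeta_{s,P}\big).
$$
The first bracket in $g$ lies in $H^1(H_0^1(\Sigma))$ and does not depend on $\tau$. So $g$ is bounded in $H^1(Y_{1/2})$, and we may take $y=\varepsilon\mathcal P_fg$. The rest of $j$ is $O(\tau^{3/2})$ in $L^1(Y_0)$. Hence $j$ is negligible.

*Conclusion.* Proposition 8 and (23) give
$$
\Big\|U-\varepsilon\sum_Pm_P\psi_{f,P}\Big\|_{L^2_\tau(V_f)}+\Big\|W+\varepsilon\sum_Pm_P\psi_{s,P}\Big\|_{L^{p_k}_\tau(V_s)}\le C\tau .
$$
The stated formulas follow from (22), the disjointness of the supports, and $\|m_P\|_{L^2_\tau}=\|m_P\|_{L^2(0,T)}+O(\tau)$. ∎

**Example.** Let $\Omega=(0,1)^2$, let $\Sigma$ be the segment $x_2=x_1/2+1/4$, and take $k=\nu_f=\nu_s=1$ with zero forcing. Consider the analytic solution $e^{-2\pi^2t}\sin\pi x_1\sin\pi x_2$. At both endpoints $R_f+R_s=\pi$ and $|\ell|=\pi e^{-2\pi^2t}/\sqrt{10}$. Theorem 3 gives
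$$
\Big(\tau\sum_{n=1}^N\big(\|\nabla U^n\|^2+\|\nabla W^n\|^2\big)\Big)^{1/2}=\frac\tau\alpha\Big(\frac{\pi^3}5\big(1-e^{-4\pi^2T}\big)\log\frac1\tau\Big)^{1/2}+O(\tau).
$$
So the energy rate of [1] is attained. By Theorem 1, the $L^\infty(L^2)$ error of the same computation is $O(\tau)$.

**Comparison with published data.** This paragraph is not used in any proof. The slanted-interface test of [1] uses this geometry with $\alpha=1$, $T=1/4$ and the solution $10^{-3}e^tx_1(1-x_1)x_2(1-x_2)$. Theorem 3 gives
$$
\tau^{-2}\|U\|^2_{L^2_\tau(V_f)}\sim7.26\cdot10^{-10}\log(1/\tau).
$$
The right side increases by $5.03\cdot10^{-10}$ each time $\tau$ is halved. The last five rows of the table in [1], which also contain a spatial error, give increments of $3.4,\ 4.1,\ 4.7,\ 4.9$ times $10^{-10}$. The slow gradient convergence reported there is thus consistent with Theorem 3.

## 7. Proof of Theorem 4

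The graded parameter satisfies (5), by (9). Hence Section 2 applies, and
$$
\varepsilon\ell_t=\frac\tau{\alpha_0}\rho\ell_t+r,\qquad r=\frac{\tau^2}{\alpha_0}\ell_t .
$$
Since $\alpha\le\alpha_0/\tau$, we have $\|r\|_{L^1(L^2_\alpha)}\le C\tau^{3/2}$.

Under (A), the function $\varepsilon\ell_t$ is therefore negligible, with $y=\tau L/\alpha_0$. Then (7) and Lemmas 5 and 6 give $|\!|\!|e|\!|\!|\le C\tau$. In the scalar models, (B) implies (A) with $L=\mathcal P_f(\rho\ell_t)$, by (8).

It remains to treat FSI under (B), where the lifting must be divergence free. Fix $\zeta\in V_s$ with $\langle\zeta,\mathbf n\rangle=1$. By (9), $\|\zeta\|_{(\alpha)}\le C$. Put $c(t)=\langle\rho\ell_t,\mathbf n\rangle$, so that $c\in H^1(0,T)$, and define
$$
\Theta=-\frac\tau{\alpha_0}c\,\zeta,\qquad X=(0,\Theta,0,0).
$$
Then $|\!|\!|X|\!|\!|\le C\tau$ and $\mathcal R(X)=(0,(\delta\Theta,\cdot),\bar\Theta,-\bar\Theta|_\Sigma)$. By (6),
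$$
\|\mathcal R(X)+(0,0,0,[\Theta]|_\Sigma)\|_*\le C\tau .
$$
Together with Lemma 6, this gives $\|\mathcal R(e-X)-(0,0,0,[j])\|_*\le C\tau$, where
$$
j=\varepsilon\ell_t+\Theta|_\Sigma=\frac\tau{\alpha_0}\big(\rho\ell_t-c\,\zeta|_\Sigma\big)+r .
$$
The bracket is orthogonal to $\mathbf n$. By (8), its extension by $\mathcal P_f$ lies in $L^2(V_f)\cap H^1(L^2(\Omega_f))$. Hence $j$ is negligible. By (7) and Lemma 5, $|\!|\!|e-X|\!|\!|\le C\tau$, and therefore $|\!|\!|e|\!|\!|\le C\tau$. ∎

## References

1. E. Burman, R. Durst, M. A. Fernández, J. Guzmán, *Loosely coupled, non-iterative time-splitting scheme based on Robin–Robin coupling: unified analysis for parabolic/parabolic and parabolic/hyperbolic problems*, J. Numer. Math. 31 (2023), 59–77. arXiv:2110.08181.
2. E. Burman, R. Durst, M. A. Fernández, J. Guzmán, *Fully discrete loosely coupled Robin–Robin scheme for incompressible fluid–structure interaction: stability and error analysis*, arXiv:2007.03846.
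3. E. Burman, R. Durst, M. A. Fernández, J. Guzmán, O. Ruz, *Robin–Robin loose coupling for incompressible fluid–structure interaction: non-linear setting and nearly-optimal error analysis*, 2023.
4. E. Burman, R. Durst, M. A. Fernández, J. Guzmán, S. Liu, *Estimates of discrete time derivatives for the parabolic–parabolic Robin–Robin coupling method*, Numer. Algorithms 99 (2025), 921–948. arXiv:2404.01594.
5. S. Guo, T. Richter, *A concurrent loosely coupled scheme for fluid–structure interaction with unconditional stability and optimal temporal and $L^2$ convergence*, arXiv:2612.01683.
6. W. He, T. Wick, X. Yue, H. Zheng, *Optimal error estimates for a Robin–Robin partitioned method with an auxiliary interface variable in fluid–structure interaction*, arXiv:2612.16745.
7. E. Burman, B. Li, R. Tang, *Dynamic Ritz projection of finite element methods for fluid–structure interaction*, arXiv:2502.16967.
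8. C. Chniti, F. Nataf, F. Nier, *Improved interface conditions for 2D domain decomposition with corners: a theoretical determination*, Calcolo 45 (2008).
9. W. McLean, *Strongly Elliptic Systems and Boundary Integral Equations*, Cambridge University Press, 2000.
10. P. Grisvard, *Elliptic Problems in Nonsmooth Domains*, Pitman, 1985.
11. E. B. Fabes, C. E. Kenig, G. C. Verchota, *The Dirichlet problem for the Stokes system on Lipschitz domains*, Duke Math. J. 57 (1988), 769–793.
12. M. Mitrea, M. Wright, *Boundary value problems for the Stokes system in arbitrary Lipschitz domains*, Astérisque 344 (2012).
13. I. Ya. Šneĭberg, *Spectral properties of linear operators in interpolation families of Banach spaces*, Mat. Issled. 9 (1974), 214–229.
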